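\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}

\begin{document}
\title[Heat content with doubly singular data]
{Heat content with doubly singular data and general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the initial temperature and the specific heat behave like $r^{-a}$ and $r^{-b}$ at the boundary of a manifold. We prove that the heat content has a complete asymptotic series with local boundary coefficients. This settles conjectures of van den Berg and Gilkey and of van den Berg, Gilkey and Kang. The exponents may be complex, and every logarithmic term is given by a residue. The operator may be a system of higher order, and it need be elliptic only in the normal direction. For second order operators with scalar leading symbol we give one closed formula for all the boundary coefficients. As an application we obtain the complete series for the relative heat content of a non-characteristic sub-Riemannian domain.
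\end{abstract}
\maketitle

\section{Introduction}

The small time behaviour of the heat content is determined by the interior of a body and by a thin layer along its boundary. The two contributions interact when the initial temperature $\phi$ and the specific heat $\rho$ behave like powers $r^{-a}$ and $r^{-b}$ of the distance to the boundary. If only $\phi$ is singular, a complete asymptotic series was established by van den Berg, Gilkey and Seeley \cite{BGS}. If both are singular, the first three boundary coefficients were computed for Dirichlet conditions in \cite{BG12} and for Robin conditions in \cite{BGK}. Those computations are conditional: the existence of the series is Conjecture~1 of \cite{BG12} and Conjecture~1.2 of \cite{BGK}.

Van den Berg and Gilkey \cite{BG14} then proved existence in the absence of boundary conditions. In their setting heat flows from a compact domain into a closed manifold, the operator is of Laplace type, and $\Re a,\Re b<1$. They found logarithmic terms for real exponents with $a+b=1,-1,-3,\dots$ and left the corresponding complex case open. Boundary conditions are treated there only on an interval.

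We prove a theorem which contains both their setting and the conjectures, and we compute all the coefficients in the second order case.

\subsection{The operator and the boundary conditions}\label{S1.1}
Let $M$ be a smooth manifold with compact, non-empty, smooth boundary; $M$ itself need not be compact or connected. Let $dx$ be a smooth positive density and let $V$ be a Hermitian vector bundle. We write $\langle\cdot,\cdot\rangle$ for the bilinear pairing of $V$ with $V^*$, and $(u,v):=\int_M\langle u,v\rangle dx$. Transposes are denoted by a superscript $t$.

Fix a smooth function $r$ which is positive in the interior and is the first coordinate on a collar $\{r\le r_0\}=[0,r_0]\times\partial M$. Trivialize $V$ in the $r$ direction there. To allow conditions which couple different pieces of the boundary, fix a finite covering $\partial M\to Y$; usually it is the identity. Let $\VV$ be the direct image of $V|_{\partial M}$ and let $dy$ be a smooth positive density on $Y$. A section of $V$ over the collar is then a function of $r$ with values in the sections of $\VV$.

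Let $D$ be a differential operator of order $d\ge2$ on $V$ with smooth coefficients. On the collar,
$$D=\sum_{p=0}^dP_p(r)\partial_r^p,$$
where $P_p(r)$ is a differential operator on $Y$ of order at most $d-p$. The boundary operator $B=(B_q)_{0\le q<d}$ takes values in the sections of a bundle $E=\bigoplus_qE_q$ over $Y$, where some $E_q$ may be zero. It has the form
$$B_qu=\sum_{p=0}^qB_{q,p}\partial_r^pu|_{r=0},$$
where $B_{q,p}$ is a differential operator on $Y$ of order at most $q-p$. On the half line $s\ge0$ put
$$D_0:=P_d(0)\partial_s^d,\qquad B^0U:=(B_{q,q}\partial_s^qU|_{s=0})_q,$$
and let $\Lambda:=\{\zeta\ne0:\Re\zeta\ge0\}$. We make two assumptions.
\begin{itemize}
\item[(A1)] Let $y\in Y$ and $\zeta\in\Lambda$. Then $P_d(0,y)$ is invertible, and so is $P_d(0,y)(\sqrt{-1}\xi)^d+\zeta$ for every real $\xi$. Moreover $B^0$ maps the bounded solutions of $(D_0+\zeta)U=0$ on $[0,\infty)$ bijectively onto $E_y$.
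\item[(A2)] We are given a strongly continuous semigroup $e^{-tD_B}$ on $L^2(V)$. For $u\in\Dom D_B$ we have $D_Bu=Du$ as distributions in the interior. Every compactly supported $u\in H^d$ with $Bu=0$ lies in $\Dom D_B$.
\end{itemize}
Condition (A1) forces $d$ to be even. We shrink $r_0$ so that $P_d(r)$ is invertible on the collar. No ellipticity is assumed in the tangential directions or in the interior. There are two basic examples.

\smallskip\noindent{\it Parabolic boundary problems.} Let $M$ be compact and let $(D+\zeta,B)$ be elliptic with parameter in $\Re\zeta\ge0$. This means that the leading symbol of $D$ plus $\zeta$ is invertible for $(\xi,\zeta)\ne0$, and that the Shapiro--Lopatinskii condition holds for $(\xi',\zeta)\ne0$, where $\xi'\in T^*Y$. The case $\xi'=0$ is (A1). It is classical \cite{AV,Gr,Se} that the realization with domain $\{u\in H^d:Bu=0\}$ defines a semigroup whose kernel is smooth on $M\times M$ for $t>0$. So (A2) holds. Operators of Laplace type with Dirichlet, Robin, mixed or transmission conditions belong to this class.

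\smallskip\noindent{\it Heat flow out of a domain.} Let $\Omega$ be a compact smooth subdomain of a manifold $\tilde M$ without boundary, and let $D$ be defined on $\tilde M$. Cut $\tilde M$ along $Y:=\partial\Omega$ to obtain $M$, so that $\partial M$ covers $Y$ twice. Let $B_qu$ be the jump of the $q$-th transversal derivative. The last requirement in (A1) then follows from the others, since the solution space on $\mathbb R$ is the direct sum of the solutions decaying at $+\infty$ and those decaying at $-\infty$. Data supported on the side of $\Omega$ give the problem of \cite{BG14}.

\subsection{The singular data}\label{S1.2}
Fix compactly supported sections $\Phi$ of $V$ and $\Psi$ of $V^*$ which are smooth up to the boundary. Put $\phi:=r^{-a}\Phi$ and $\rho:=r^{-b}\Psi$. On the collar expand
$$
D^n\phi\sim\sum_{k\ge0}r^{k-a-nd}\phi_{n,k},\qquad \phi_k:=\phi_{0,k},\qquad
\rho\,dx\sim\sum_{l\ge0}r^{l-b}\rho_l\,dr\,dy .
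$$
For $\Re a,\Re b<\frac12$ the data lie in $L^2$, and the heat content is
$$\beta(a,b;t):=(e^{-tD_B}\phi,\rho).$$
Set
$$\nu_j:=\frac{1+j-a-b}d,\qquad e_{n,j}:=\sum_{k+l=j}\int_Y\langle\phi_{n,k},\rho_l\rangle dy .$$
Thus $e_{n,j}$ is the coefficient of $r^{d(\nu_j-n)-1}dr$ in the integral of $\langle D^n\phi,\rho\rangle dx$ over $Y$. Let $\res_n$ be the coefficient of $r^{-1}dr$. It equals $e_{n,j}$ if $\nu_j=n$ for some $j\ge0$, and it is zero otherwise.

The integral $(D^n\phi,\rho)$ converges for $\Re(a+b)<1-nd$. Subtracting Taylor terms and using $\int_0^Tr^{\sigma-1}dr=T^\sigma/\sigma$ continues it to a meromorphic function $I_n(a,b)$ on $\mathbb C^2$. This is the usual regularized integral. Its poles are simple and lie on the lines $\nu_j=n$. Its residue in $a$, for fixed $b$, is $-\res_n$.

We call a quantity {\it local of order $j$} if it is the integral over $Y$ of a bilinear expression in the derivatives of $\Phi$ and $\Psi$ at $r=0$, of total order at most $j$. The coefficients of this expression at $y$ are to depend only on $(a,b)$ and on finitely many derivatives at $(0,y)$ of the coefficients of $D$, $B$ and $dx$.

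\subsection{The complete series}
Let $\mathbb N:=\{1,2,\dots\}$. We call $(a,b)$ {\it regular} if the continuation of $\beta$ given below is holomorphic near $(a,b)$ for all $t>0$. Our first main result is:

\begin{theorem}\label{T1.1}
Assume {\rm(A1)} and {\rm(A2)}.
\begin{enumerate}
\item The function $\tilde\beta:=\beta/\{\Gamma(1-a)\Gamma(1-b)\}$ extends to an entire function of $(a,b)\in\mathbb C^2$ with values in $C^\infty(0,\infty)$. In particular every point with $a,b\notin\mathbb N$ is regular.
\item There are meromorphic functions $\beta_j(a,b)$ on $\mathbb C^2$, local of order $j$ and holomorphic off the lines $a\in\mathbb N$, $b\in\mathbb N$, $a+b\in\mathbb Z$, such that at every regular point
\begin{equation}\label{E1.a}
\beta(a,b;t)\sim\sum_{n=0}^\infty\frac{(-t)^n}{n!}\Big\{I_n-\frac{\log t}{d}\res_n\Big\}
+\sum_{j=0}^\infty t^{(1+j-a-b)/d}\beta_j
\end{equation}
as $t\downarrow0$. If $a+b\in\mathbb Z$, then $I_n$ and $\beta_j$ denote the constant terms of the Laurent series in $a$, with $b$ fixed. The series may be differentiated in $t$ term by term.
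\end{enumerate}
\end{theorem}

When there is a smooth heat kernel, the continuation is the usual heat content.

\begin{corollary}\label{C1.2}
Consider a parabolic boundary problem, or the flow out of a domain in a closed manifold under an operator of Laplace type. If $\Re a,\Re b<1$, then the heat content defined by the heat kernel has the expansion \eqref{E1.a}. For an operator of Laplace type with Dirichlet conditions this holds for $\Re a,\Re b<2$.
\end{corollary}

Taking $a+b\notin\mathbb Z$ proves Conjecture~1 of \cite{BG12} and Conjecture~1.2 of \cite{BGK}.

\subsection{Log terms}
By Equation~\eqref{E1.a}, the logarithmic terms do not depend on the boundary condition, and no higher power of $\log t$ occurs. We can also say exactly when they are present.

\begin{corollary}\label{C1.3}
Let $(a,b)$ be regular for all $\Phi$ and $\Psi$. A logarithmic term occurs for some $\Phi$ and $\Psi$ if and only if $a+b\in\mathbb Z$ and $a,b$ are not both non-positive integers.
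\end{corollary}

If $d=2$ and $a+b=1$, the leading term is $-\frac12\log t\int_Y\langle\phi_0,\rho_0\rangle dy$. This proves Conjecture~2 of \cite{BG12}, once the sign printed there is changed to agree with the computation on the interval in that paper.

\begin{remark}
Theorem~1.1 of \cite{BG14}, as stated in the arXiv version, admits $a+b=0,-2,\dots$ and has no logarithms there. These values must be excluded as well. Take $D=-\partial_r^2$, and let $\phi=r^{-1/2}$ and $\rho=r^{1/2}(1+r)$ near one end of an interval, both vanishing near the other. Then $a+b=0$ and $\res_1=-\frac34$, so the term $-\frac38t\log t$ is present. The same term is produced by Theorem~3.2 of \cite{BG14} with exponents $(\frac12,-\frac32)$.
\end{remark}

\subsection{A closed formula for the coefficients}\label{S1.5}
Let $d=2$. Suppose the leading symbol of $D$ is $g^*(\xi,\xi)\operatorname{Id}$, where $g^*$ is a real quadratic form which is positive on the non-zero conormals to the boundary. As we recall in Section~\ref{S5.1}, the collar and the trivialization can be chosen so that
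\begin{equation}\label{E1.b}
D=-\partial_r^2+Q(r),\qquad Q(r)\sim\sum_{l\ge0}Q_lr^l,
\end{equation}
where the $Q_l$ are differential operators on $Y$. Define formal power series in $r$, with such operators as coefficients, by $w_0=\tilde w_0=1$ and
$$w_{k+1}:=\frac12\int_0^r(w_k''-Qw_k)\,dr,\qquad \tilde w_{k+1}:=\frac12\int_0^r(\tilde w_k''-\tilde w_kQ)\,dr .$$
Write $w(r,\mu):=\sum_kw_k\mu^{-k}=\sum_{k,l}w_{k,l}r^l\mu^{-k}$, and likewise for $\tilde w$. Define formal Laurent series in $\mu^{-1}$ by
\begin{align*}
m(\mu)&:=\mu-w'(0,\mu),&\omega&:=m(\mu)-m(-\mu),\\
\BB(\mu)&:=\big(B_{0,0},\,B_{1,0}-B_{1,1}m(\mu)\big),&\RR&:=-\BB(\mu)^{-1}\BB(-\mu),
\end{align*}
and
\begin{align*}
\hat\phi(\mu)&:=\sum_{i,k,l}\Gamma(1+i+l-a)\mu^{-i-k-l}\,\tilde w_{k,l}\phi_i,\\
\hat\rho(\mu)&:=\sum_{i,k,l}\Gamma(1+i+l-b)\mu^{-i-k-l}\,w_{k,l}^t\rho_i .
\end{align*}
Here $m$ is a formal Dirichlet-to-Neumann operator and $\RR$ is a reflection coefficient. Our second main result is:

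\begin{theorem}\label{T1.5}
Assume {\rm(A1)}, {\rm(A2)} and Equation~\eqref{E1.b}. As formal series whose coefficients are meromorphic in $(a,b)$,
\begin{multline}\label{E1.c}
\sum_{j=0}^\infty\Gamma\Big(\frac{3+j-a-b}2\Big)\beta_j\,\mu^{-1-j}
=\int_Y\Big\{\langle\RR\omega^{-1}\hat\phi(\mu),\hat\rho(\mu)\rangle\\
-\frac{\sin(\pi a)\langle\omega^{-1}\hat\phi(\mu),\hat\rho(-\mu)\rangle
+\sin(\pi b)\langle\omega^{-1}\hat\phi(-\mu),\hat\rho(\mu)\rangle}{\sin\pi(a+b)}\Big\}dy .
\end{multline}
For Dirichlet conditions $\RR=-1$. For the Robin condition $(\partial_r+S)u|_{r=0}=0$ we have $\RR=(m(\mu)-S)^{-1}\omega-1$. For the flow out of $\Omega$ the formula holds with $\VV=V|_{\partial\Omega}$ and $\RR=0$.
\end{theorem}

In particular the universal constants in the $\beta_j$ are holomorphic for $\Re a,\Re b<1$ and $a+b\notin\mathbb Z$. This is Conjecture~1.5 of \cite{BGK}.

\subsection{Degenerate operators}
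Let $g^*$ be a smooth positive semi-definite quadratic form on $T^*\tilde M$. Let $Du:=-\operatorname{div}(g^*du)$, the divergence being taken with respect to $dx$. Sub-Laplacians are of this form. Let $\Omega$ be a compact smooth subdomain which is {\it non-characteristic}: $g^*$ is positive on the non-zero conormals to $Y=\partial\Omega$. Use the collar of Equation~\eqref{E1.b}. Write $dx=\kappa^2dr\,dy$ with $\kappa>0$, choose $dy$ so that $\kappa=1$ at $r=0$, and put $\kappa_1:=\partial_r\kappa|_{r=0}$.

\begin{corollary}\label{C1.6}
For any non-negative self-adjoint extension of $D|_{C_c^\infty(\tilde M)}$,
$$(e^{-tD}1_\Omega,1_\Omega)\sim\int_\Omega dx+\sum_{k=0}^\infty\alpha_kt^{k+1/2}.$$
With $\eta:=\kappa_1+\frac12\{m(\mu)+m(-\mu)\}$, the coefficients are given by
\begin{equation}\label{E1.d}
\sum_{k=0}^\infty\Gamma(k+\tfrac32)\alpha_k\mu^{1-2k}=\int_Y\big(\eta\omega^{-1}\eta-\tfrac14\omega\big)1\,dy .
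\end{equation}
\end{corollary}

\subsection{Previous results}
The flow out of a domain with smooth $\rho$ was treated in \cite{BG15}. Schilling \cite{Sc} gave another proof for smooth data using the wave equation. For smooth data and Dirichlet conditions, Savo \cite{Sa} found a recursion for all the coefficients, and Rizzi and Rossi \cite{RR} extended it to sub-Laplacians.

Agrachev, Rizzi and Rossi \cite{ARR} obtained the expansion of Corollary~\ref{C1.6} up to $o(t^2)$. They assume H\"ormander's condition, together with compactness or with doubling and a Poincar\'e inequality. They record a suggestion of Colin de Verdi\`ere and of a referee that microlocal methods should give the existence of a complete series, though not its coefficients.

Our proof uses no parametrix for the heat kernel. It rests on the boundary layer method of Vishik and Lyusternik \cite{VL}, and the pairing of the layer with $\rho$ resembles the singular asymptotics lemma of Br\"uning and Seeley \cite{BS}. Three ideas are taken from \cite{BG14}: continuation in $(a,b)$, shifting the exponents by differentiating in $t$, and viewing logarithms as collisions of poles. The series $w$ and $m$ are operator valued versions of the classical WKB and Riccati series; compare \cite{GD}. We do not treat corners or characteristic points.

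\subsection{Outline of the paper}
In Section~\ref{S2} we construct the boundary layer on the half line. In Section~\ref{S3} we establish the series for data in $L^2$ with $a+b\notin\mathbb Z$. In Section~\ref{S4} we remove these restrictions and prove Theorem~\ref{T1.1} and Corollaries~\ref{C1.2} and~\ref{C1.3}. Section~\ref{S5} contains the proofs of Theorem~\ref{T1.5} and Corollary~\ref{C1.6}.

\section{The half line}\label{S2}
Throughout Sections~\ref{S2} and~\ref{S3} we assume that $\Re a,\Re b<\frac12$.

\subsection{The model problem}
Put $r=hs$ with $0<h\le1$. Expanding in $h$ gives $h^dD\sim\sum_ih^iD_i$ and $(h^qB_q)_q=\sum_ih^iB^i$, where
$$
D_i:=\sum_{d-p+l=i}\frac{s^l}{l!}P_p^{(l)}(0)\partial_s^p,\qquad
B^iU:=\big(B_{q,q-i}\partial_s^{q-i}U|_{s=0}\big)_q .
$$
Terms with $i>q$ are zero. Both $D_i$ and $B^i$ contain at most $i$ tangential derivatives.

For real $\lambda$, let $H^k_\lambda$ be the space of vector valued functions on $[0,\infty)$ with $(1+s)^\lambda\partial_s^pU\in L^2$ for $p\le k$. Let $\HH^k_\lambda$ be the Fr\'echet space of sections $U(s,y)$ of $\VV$ which are smooth in $y$ with values in $H^k_\lambda$. Then $D_i$ maps $\HH^d_\lambda$ continuously to $\HH^0_{\lambda-i}$. By Taylor's theorem, for $U$ in a bounded subset of $\HH^d_p$,
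\begin{equation}\label{E2.a}
\Big(h^dD-\sum_{i<p}h^iD_i\Big)U=O(h^p)\quad\text{in }L^2(\{hs\le r_0\},ds\,dy).
\end{equation}

\begin{lemma}\label{L2.1}
For $\lambda\in\mathbb R$ and $\zeta\in\Lambda$, the map
$$(D_0+\zeta,B^0):\HH^d_\lambda\to\HH^0_\lambda\oplus C^\infty(Y,E)$$
is an isomorphism. Its inverse acts separately for each $y$. It depends smoothly on $P_d(0,y)$ and the $B_{q,q}(y)$, and holomorphically on $\zeta$.
\end{lemma}

\begin{proof}
Fix $y$. By (A1), the homogeneous equation has no purely imaginary characteristic root. Its solutions in $H^d_\lambda$ are therefore exactly the bounded ones, and (A1) gives injectivity.

Let $G$ be the inverse Fourier transform of $(P_d(0,y)(\sqrt{-1}\xi)^d+\zeta)^{-1}$. By the residue theorem, $G$ and its derivatives of order less than $d$ are bounded by $Ce^{-c|s|}$. We have $(1+|s|)^\lambda\le(1+|s'|)^\lambda(1+|s-s'|)^{|\lambda|}$. So Young's inequality shows that convolution with $G$, after extension by zero, maps $H^0_\lambda$ to $H^{d-1}_\lambda$. The differential equation controls the last derivative. By (A1), we can then attain any boundary value by adding a bounded solution of the homogeneous equation.

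Thus for each $y$ we have an invertible operator between Hilbert spaces. It is an affine function of $P_d(0,y)$, the $B_{q,q}(y)$ and $\zeta$. The remaining assertions follow.
\end{proof}

By (A1), each $B_{q,q}$ is surjective. Prescribing $\partial_r^qu|_{r=0}$ successively for $q=0,\dots,d-1$, we obtain a continuous right inverse $\mathcal E$ of $B$. It maps $C^\infty(Y,E)$ to smooth sections supported in the collar.

\subsection{The boundary layer}
By Lemma~\ref{L2.1}, there are unique $U_k=U_k(s,y;\zeta)\in\bigcup_\lambda\HH^d_\lambda$ such that
\begin{equation}\label{E2.b}
\zeta U_k+\sum_{i=0}^kD_iU_{k-i}=s^{k-a}\phi_k,\qquad\sum_{i=0}^kB^iU_{k-i}=0\qquad(k\ge0).
\end{equation}
These equations say that $h^{d-a}\sum_kh^kU_k(r/h)$ is a formal solution of the problem $(D+h^{-d}\zeta)u=\phi$, $Bu=0$.

Fix a smooth function $\chi$ with $\chi(s)=0$ for $s\le1$ and $\chi(s)=1$ for $s\ge2$. For $N\in\mathbb N$ put
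$$
U_k^\infty:=\chi(s)\sum_{n<N}(-1)^n\zeta^{-n-1}s^{k-a-nd}\phi_{n,k},\qquad Z_k:=U_k-U_k^\infty .
$$

\begin{lemma}\label{L2.2}
If $\lambda\le Nd+\Re a-1$, then $Z_k\in\HH^d_{\lambda-k}$. In this space $Z_k$ is holomorphic in $(a,\zeta)$, and it is bounded for $(a,\zeta)$ in compact sets.
\end{lemma}

\begin{proof}
Since $U_k^\infty$ vanishes near $s=0$, we have
\begin{equation}\label{E2.c}
\zeta Z_k+\sum_{i=0}^kD_iZ_{k-i}=F_k,\qquad\sum_{i=0}^kB^iZ_{k-i}=0,
\end{equation}
where $F_k:=s^{k-a}\phi_k-\zeta U_k^\infty-\sum_iD_iU^\infty_{k-i}$. Expanding the identity $D(D^n\phi)=D^{n+1}\phi$ in $h$ gives
$$\sum_{i=0}^kD_i(s^{k-i-a-nd}\phi_{n,k-i})=s^{k-a-(n+1)d}\phi_{n+1,k}.$$
For $s\ge2$ the sum defining $F_k$ therefore telescopes to
$$F_k=(-\zeta)^{-N}s^{k-a-Nd}\phi_{N,k}.$$
Near $s=0$, $F_k$ is square integrable since $\Re a<\frac12$. Hence $F_k\in\HH^0_{\lambda-k}$. The lemma now follows by induction on $k$ from Lemma~\ref{L2.1}, using uniqueness in $\bigcup_\lambda\HH^d_\lambda$.
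\end{proof}

\subsection{The boundary coefficients}
Suppose a function on $(0,\infty)$ is integrable apart from finitely many terms $s^{\sigma-1}$, $\sigma\ne0$, at infinity. We define the finite part of its integral by the rule $\fp\int_T^\infty s^{\sigma-1}ds=-T^\sigma/\sigma$. For example,
$$\theta(\sigma):=\fp\int_0^\infty\chi(s)s^{\sigma-1}ds=-\frac1\sigma\int_1^2\chi'(s)s^\sigma ds .$$
For $a+b\notin\mathbb Z$, Lemma~\ref{L2.2} allows us to define
\begin{equation}\label{E2.d}
\gamma_j(\zeta):=\sum_{k+l=j}\fp\int_0^\infty\!\!\int_Y\langle U_k,\rho_l\rangle s^{l-b}dy\,ds,
\qquad\beta_j:=\frac{\gamma_j(1)}{\Gamma(1+\nu_j)} .
\end{equation}
If $Nd+\Re(a+b)\ge j+2$, then
\begin{equation}\label{E2.e}
\gamma_j(\zeta)=\sum_{k+l=j}\int_0^\infty\!\!\int_Y\langle Z_k,\rho_l\rangle s^{l-b}dy\,ds
+\sum_{n<N}(-1)^n\zeta^{-n-1}e_{n,j}\,\theta(d(\nu_j-n)),
\end{equation}
and the integrals converge absolutely by the Cauchy--Schwarz inequality.

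\begin{lemma}\label{L2.3}
We have $\gamma_j(\zeta)=\zeta^{-1-\nu_j}\gamma_j(1)$. The coefficient $\beta_j$ is local of order $j$. It is meromorphic for $\Re a,\Re b<\frac12$, with at most simple poles, on the lines $\nu_j=0,1,2,\dots$.
\end{lemma}

\begin{proof}
The last assertion follows from Equation~\eqref{E2.e}, which also shows that $\gamma_j$ is holomorphic in $\zeta$. Uniqueness in Equation~\eqref{E2.b} gives
$$U_k(s,y;\tau^d\zeta)=\tau^{a-k-d}U_k(\tau s,y;\zeta)\qquad(\tau>0).$$
The finite part is unchanged by the substitution $s\mapsto\tau s$. So $\gamma_j$ is homogeneous of degree $-1-\nu_j$, and the first assertion follows.

Recall that $D_i$ and $B^i$ contain at most $i$ tangential derivatives. By Lemma~\ref{L2.1} and induction, $U_k(\cdot,y)$ is a linear combination of the derivatives of order at most $k-i$ of the $\phi_i$ at $y$. Its coefficients depend on finitely many derivatives of the coefficients of $D$ and $B$ at $(0,y)$. This proves locality.
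\end{proof}

\section{The resolvent and the heat content}\label{S3}
In this section $(a,b)$ ranges over a compact subset of
$$\mathcal O:=\{\Re a<\tfrac12,\ \Re b<\tfrac12,\ a+b\notin\mathbb Z\},$$
and all estimates are uniform in $(a,b)$. By (A2), for $c$ large the resolvent $(D_B+z)^{-1}$ is uniformly bounded on $\Re z\ge c$.

\begin{lemma}\label{L3.1}
Let $J\in\mathbb N$. For all large $N$ and for $\Re z\ge c$,
$$
((D_B+z)^{-1}\phi,\rho)=\sum_{n<N}(-1)^nI_nz^{-n-1}+\sum_{j<J}\gamma_j(1)z^{-1-\nu_j}+O(|z|^{1-(J-1)/d}).
$$
\end{lemma}

\begin{proof}
Write $z=h^{-d}\zeta$ with $|\zeta|=1$ and $h$ small. Choose $\lambda$ and then $N$ so that
$$J+1-\Re b\le\lambda\le Nd+\Re a-1$$
on the given compact set. In particular $\lambda>J$ and $Nd>J-\Re a$. Let $\psi(r)$ be a cut-off function supported in the collar and equal to $1$ for $r\le r_0/2$. Put $\chi_h:=\chi(r/h)$ and
$$
u^{\rm out}:=\chi_h\sum_{n<N}(-1)^nz^{-n-1}D^n\phi,\qquad
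u^{\rm in}:=h^{d-a}\psi(r)\sum_{k<J}h^kZ_k(r/h).
$$

\smallskip\noindent{\it Step 1: the outer error.} The section $f:=\phi-(D+z)u^{\rm out}$ is given by
$$
f=(1-\chi_h)\phi-\sum_{n<N}(-1)^nz^{-n-1}[D,\chi_h]D^n\phi+(-z)^{-N}\chi_hD^N\phi .
$$
By the definition of $F_k$, its expansion at fixed $s$ is $h^{-a}\sum_kh^kF_k$. We claim that
\begin{equation}\label{E3.a}
f=h^{-a}\psi(r)\sum_{k<J}h^kF_k(r/h)+O(h^{J-1})\quad\text{in }L^2(V).
\end{equation}
On $r\le2h$, Taylor's theorem in $h$ bounds the difference pointwise by $Ch^{J-\Re a}$. On $2h\le r\le r_0/2$ only the last term of $f$ is present, and the difference is at most $Ch^{Nd}r^{J-\Re a-Nd}\le Ch^{J-\Re a}$. On $r\ge r_0/2$ both expressions are $O(h^{Nd})$ and are supported in a fixed compact set. This proves the claim.

\smallskip\noindent{\it Step 2: the inner correction.} Apply Equation~\eqref{E2.a} with $p=J-k$ to $Z_k\in\HH^d_{\lambda-k}\subset\HH^d_{J-k}$, and use Equation~\eqref{E2.c}. The commutator $[h^dD,\psi]$ has bounded coefficients in the variables $(s,y)$. It is supported in $s\ge r_0/(2h)$, where $h^kZ_k$ has $H^d$ norm $O(h^\lambda)$. Consequently
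$$(D+z)u^{\rm in}=h^{-a}\psi(r)\sum_{k<J}h^kF_k(r/h)+O(h^{J-1})\quad\text{in }L^2(V).$$
The boundary conditions in Equation~\eqref{E2.c} give $h^qB_qu^{\rm in}=O(h^{d+J-\Re a})$. Hence $Bu^{\rm in}=O(h^{J-1})$ in $C^\infty(Y,E)$.

The section $u:=u^{\rm out}+u^{\rm in}-\mathcal EBu^{\rm in}$ lies in $H^d$, has compact support, and satisfies $Bu=0$. By (A2), $u\in\Dom D_B$. By Equation~\eqref{E3.a}, $(D_B+z)u=\phi+O(h^{J-1-d})$ in $L^2$. The resolvent bound yields
\begin{equation}\label{E3.b}
(D_B+z)^{-1}\phi=u^{\rm out}+u^{\rm in}+O(h^{J-1-d})\quad\text{in }L^2(V).
\end{equation}

\smallskip\noindent{\it Step 3: the pairing with $\rho$.} On all of $(0,\infty)\times Y$,
$$\psi\rho\,dx=\Big\{\sum_{l<J-k}r^{l-b}\rho_l+O(r^{J-k-\Re b})\Big\}dr\,dy .$$
Our choice of $\lambda$ makes $s^{J-k-\Re b}Z_k$ integrable. Therefore
$$
(u^{\rm in},\rho)=\sum_{k+l<J}h^{d(1+\nu_{k+l})}\int_0^\infty\!\!\int_Y\langle Z_k,\rho_l\rangle s^{l-b}dy\,ds+O(h^{d(1+\Re\nu_J)}).
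$$
Next, $I_n-(\chi_hD^n\phi,\rho)$ is the regularized integral of $(1-\chi_h)\langle D^n\phi,\rho\rangle$. The regularized integral of $(1-\chi_h)r^{\sigma-1}$ over $(0,\infty)$ is $-h^\sigma\theta(\sigma)$. Expand until the Taylor remainder is integrable, and then absorb the terms with $j\ge J$ in the error. This gives
$$
(\chi_hD^n\phi,\rho)=I_n+\sum_{j<J}e_{n,j}\theta(d(\nu_j-n))h^{d(\nu_j-n)}+O(h^{d(\Re\nu_J-n)}).
$$
Multiply by $(-1)^nz^{-n-1}$, sum over $n<N$, and add $(u^{\rm in},\rho)$. By Equation~\eqref{E2.e} and Lemma~\ref{L2.3}, the boundary terms of index $j$ add up to
$$h^{d(1+\nu_j)}\gamma_j(\zeta)=\gamma_j(1)z^{-1-\nu_j}.$$
Since $d(1+\Re\nu_J)\ge J$, the lemma follows from Equation~\eqref{E3.b}.
\end{proof}

We call an expansion {\it uniform} on a set of parameters if the following holds for all $k$ and $L$: the $k$-th derivative in $t$ of the remainder after sufficiently many terms is $O(t^L)$, uniformly on that set.

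\begin{lemma}\label{L3.2}
The function $\beta$ is holomorphic for $\Re a,\Re b<\frac12$ with values in $C^\infty(0,\infty)$. Uniformly on compact subsets of $\mathcal O$,
\begin{equation}\label{E3.c}
\beta(a,b;t)\sim\sum_{n\ge0}\frac{(-t)^n}{n!}I_n+\sum_{j\ge0}t^{\nu_j}\beta_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $R(t)$ be $\beta(a,b;t)$ minus the terms with $n<N$ and $j<J$. Since $\Re\nu_j>0$, $R$ is continuous on $[0,\infty)$ and exponentially bounded. By Lemma~\ref{L3.1}, its Laplace transform $\hat R(z)$ is $O(|z|^{-L-1})$ on $\Re z\ge c$, where $L:=(J-1)/d-2$. For $k<L$ and any $c'\ge c$, Laplace inversion gives
$$\partial_t^kR(t)=\frac1{2\pi\sqrt{-1}}\int_{\Re z=c'}z^ke^{tz}\hat R(z)\,dz .$$
Taking $c'=1/t$ shows that $\partial_t^kR=O(t^{L-k})$. As $J$ is arbitrary, Equation~\eqref{E3.c} follows.

Taking $c'=c$ shows that $\beta$ is locally bounded on $\mathcal O$ with values in $C^\infty(0,\infty)$. For fixed $t$, $\beta$ is holomorphic for $\Re a,\Re b<\frac12$. Cauchy's formula in $a$, on small circles which avoid $a+b\in\mathbb Z$, now gives the first assertion.
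\end{proof}

\section{The proof of Theorem~\ref{T1.1}}\label{S4}
We first continue Equation~\eqref{E3.c} in $(a,b)$. We then examine the lines on which its terms have poles.

\subsection{Recursion relations}
Put $X_a:=r^{-a}/\Gamma(1-a)$, so that $\tilde\beta=(e^{-tD_B}X_a\Phi,X_b\Psi)$. We display $\Phi$ and $\Psi$ in the notation when necessary.

\begin{lemma}\label{L4.1}
The function $\tilde\beta$ extends to an entire function with values in $C^\infty(0,\infty)$. Uniformly on compact subsets of $\{a+b\notin\mathbb Z\}$,
$$\tilde\beta\sim\sum_{n\ge0}t^n\tilde p_n+\sum_{j\ge0}t^{\nu_j}\tilde\beta_j .$$
The coefficients are meromorphic on $\mathbb C^2$ with at most simple poles, on the lines $a+b\in\mathbb Z$. Each $\tilde\beta_j$ is local of order $j$.
\end{lemma}

\begin{proof}
We have $\partial_rX_{a-1}=X_a$ and $X_a=(1-a)r^{-1}X_{a-1}$. Let $\psi$ be the cut-off function used above and put $\Theta:=P_d^{-1}\psi\Phi$. Apply the Leibniz rule to $D(X_{a-d}\Theta)$, and apply the second identity to $X_a(1-\psi)\Phi$. We obtain
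\begin{equation}\label{E4.a}
X_a\Phi=D(X_{a-d}\Theta)+\sum_{k=1}^dX_{a-k}\Phi_k .
\end{equation}
The $\Phi_k$ are smooth, compactly supported and affine in $a$. Near the boundary, $\Phi_k$ is obtained from $\Phi$ by a differential operator of order at most $k$.

If $\Re a<\frac12$, then $X_{a-d}\Theta$ lies in $H^d$ and its traces of order less than $d$ vanish. So it belongs to $\Dom D_B$. Hence for $\Re a,\Re b<\frac12$,
\begin{equation}\label{E4.b}
\tilde\beta(a,b;\Phi,\Psi)=-\partial_t\tilde\beta(a-d,b;\Theta,\Psi)+\sum_{k=1}^d\tilde\beta(a-k,b;\Phi_k,\Psi).
\end{equation}

There is an analogous relation in $b$. Indeed $D^t$ also has an invertible leading coefficient, so Equation~\eqref{E4.a} holds with $(D,a,\Phi)$ replaced by $(D^t,b,\Psi)$. The resulting section $v:=X_{b-d}\Theta$ is a limit in $H^d$ of smooth sections supported in the interior. By (A2), $(D_Bu,v)=(u,D^tv)$ for all $u\in\Dom D_B$. Therefore
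$$\partial_t(e^{-tD_B}\phi,v)=-(e^{-tD_B}\phi,D^tv).$$
This holds first for $\phi\in\Dom D_B$. It then holds for all $\phi\in L^2$, by density in the integrated form of the identity.

Suppose the lemma holds for all $\Phi,\Psi$ on $\{\Re a<\sigma,\ \Re b<\sigma'\}$. By Lemmas~\ref{L2.3} and~\ref{L3.2}, this is so for $\sigma=\sigma'=\frac12$. The right side of Equation~\eqref{E4.b} is then holomorphic for $\Re a<\sigma+1$, $\Re b<\sigma'$, and it continues $\tilde\beta$. It has a uniform expansion of the required form, in which the coefficient of $t^{\nu_j}$ is
$$
-(1+\nu_j)\tilde\beta_j(a-d,b;\Theta,\Psi)+\sum_{k=1}^{\min(j,d)}\tilde\beta_{j-k}(a-k,b;\Phi_k,\Psi).
$$
This is local of order $j$. The new coefficients again have at most simple poles, on the lines $a+b\in\mathbb Z$. Off these lines the exponents $n$ and $\nu_j$ are distinct, so the coefficients are unique and continue the previous ones. Thus we may increase $\sigma$ by $1$. The same argument applies to $\sigma'$, and induction completes the proof.
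\end{proof}

This proves Assertion~(1) of Theorem~\ref{T1.1}. Put $\beta_j:=\Gamma(1-a)\Gamma(1-b)\tilde\beta_j$. By the identity theorem,
$$\Gamma(1-a)\Gamma(1-b)\tilde p_n=(-1)^nI_n/n! .$$
Hence Equation~\eqref{E3.c} holds locally uniformly off the lines $a\in\mathbb N$, $b\in\mathbb N$, $a+b\in\mathbb Z$, which we call {\it exceptional}.

\subsection{The exceptional lines}
Let $(a_0,b_0)$ be regular, and put
$$\Delta:=\{|a-a_0|\le2\delta,\ |b-b_0|\le\delta\}.$$
Choose $\delta<\frac13$ so small that every exceptional line which meets $\Delta$ passes through $(a_0,b_0)$. Then $\beta$ is holomorphic near $\Delta$. The torus $\mathbb T:=\{|a-a_0|=2\delta,\ |b-b_0|=\delta\}$ meets no exceptional line, so Equation~\eqref{E3.c} is uniform on $\mathbb T$.

If $a_0\in\mathbb N$, regularity means that $\tilde\beta$ vanishes on the line $a=a_0$. By Lemma~\ref{L4.1} and uniqueness of the coefficients, so does each $\tilde\beta_j$. Thus $\beta_j$ has no pole along that line. The same applies if $b_0\in\mathbb N$. The terms of Equation~\eqref{E3.c} are therefore holomorphic on $\Delta$, except for simple poles on $a+b=a_0+b_0$ when this number is an integer.

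Suppose that it is an integer. Fix $b$ with $|b-b_0|=\delta$ and integrate Equation~\eqref{E3.c} over $|a-a_0|=2\delta$. The left side gives zero. Each term on the right gives the residue of its coefficient, multiplied by the power of $t$ which that term has at $(a_0,b_0)$. So the residues of the terms which have the same exponent at $(a_0,b_0)$ add up to zero. This holds for every $b$ on the circle, and hence along the line throughout $\Delta$.

In either case, let $S_L$ be the sum of the terms of Equation~\eqref{E3.c} whose exponent at $(a_0,b_0)$ has real part less than $L$. We have shown that $S_L$ is holomorphic on $\Delta$. On $\mathbb T$,
\begin{equation}\label{E4.c}
\partial_t^k(\beta-S_L)=O(t^{L-1-k}).
\end{equation}
By the maximum principle, this estimate holds on all of $\Delta$.

It remains to evaluate $S_L$ at $(a_0,b_0)$. Put $a=a_0+\varepsilon$ and $b=b_0$. A term whose exponent is not shared has no pole and contributes its value. Suppose instead that $\nu_j(a_0,b_0)=n$. Then $I_n=-\res_n/\varepsilon+O(1)$, and the cancellation of residues gives
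$$\beta_j=\frac{(-1)^n}{n!}\,\frac{\res_n}{\varepsilon}+O(1).$$
Also $t^{\nu_j}=t^n\{1-\frac\varepsilon d\log t+O(\varepsilon^2)\}$. As $\varepsilon\to0$, the two terms therefore contribute the constant terms of their coefficients times $t^n$, together with
$$-\frac{(-t)^n}{n!}\,\frac{\log t}{d}\,\res_n .$$
Since $L$ is arbitrary, this proves Equation~\eqref{E1.a} and completes the proof of Theorem~\ref{T1.1}.\qed

\begin{remark}
By Cauchy's inequalities, Equation~\eqref{E4.c} may be differentiated in $a$ and $b$. So there is also a complete series for the data $r^{-a}(\log r)^p\Phi$ and $r^{-b}(\log r)^q\Psi$.
\end{remark}

\subsection{The proof of Corollary~\ref{C1.2}}
The heat kernel $K(x,\tilde x;t)$ is smooth up to the boundary. Hence
$$\iint\langle K(x,\tilde x;t)\phi(\tilde x),\rho(x)\rangle d\tilde x\,dx$$
is holomorphic for $\Re a,\Re b<1$. The Dirichlet kernel of an operator of Laplace type vanishes on the boundary in each variable. In that case the integral is holomorphic for $\Re a,\Re b<2$. The integral equals $\beta$ for $\Re a,\Re b<\frac12$, and hence on the whole region. All points of the region are therefore regular, and Theorem~\ref{T1.1} applies.\qed

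\subsection{The proof of Corollary~\ref{C1.3}}
If $a+b\notin\mathbb Z$, then every $\res_n$ vanishes by definition. If $a$ and $b$ are non-positive integers, then $\langle D^n\phi,\rho\rangle$ is smooth and again $\res_n=0$.

Now let $a+b\in\mathbb Z$, and suppose $a$ is not a non-positive integer. Choose $n$ so that $l:=a+b+nd-1\ge0$, and choose $\phi_0\ne0$. Then
$$\phi_{n,0}=a(a+1)\cdots(a+nd-1)P_d(0)^n\phi_0\ne0 .$$
If $\Psi$ vanishes to order $l$ at the boundary, then $\res_n=\int_Y\langle\phi_{n,0},\rho_l\rangle dy$. This is non-zero for suitable $\rho_l$. Finally, $I_n$ is also the continuation of $(\phi,(D^t)^n\rho)$. So the same argument applies if $b$ is not a non-positive integer.\qed

\section{Second order operators}\label{S5}
We now solve Equation~\eqref{E2.b} by variation of constants and evaluate the integrals in Equation~\eqref{E2.d}.

\subsection{The normal form}\label{S5.1}
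Since $g^*$ is positive on the conormals, the equation $g^*(dr,dr)=1$ has a smooth solution near the boundary which vanishes on it and increases inwards. Use the flow of the vector field $g^*dr$ to define the collar. Then $D=-\partial_r^2+P_1\partial_r+P_0$, where $P_1$ is an endomorphism. Changing the trivialization by the solution of $T'=\frac12P_1T$, $T(0)=1$, removes $P_1$ and gives Equation~\eqref{E1.b}. For the flow out of a domain we do this on a two-sided collar.

For an operator of Laplace type, $r$ is the geodesic distance. Write $dx=\kappa^2dr\,dy$ with $\kappa(0)=1$. In parallel frames, $D=-\partial_r^2-2(\kappa'/\kappa)\partial_r+D_{\tan}$ with $D_{\tan}$ tangential. Then $T=\kappa^{-1}$ and
\begin{equation}\label{E5.a}
Q=\kappa D_{\tan}\kappa^{-1}+\kappa''/\kappa .
\end{equation}
The $\phi_i$ and $\rho_l$ are the coefficients of $\kappa\phi$ and $\kappa\rho$ in these frames. The Robin operator $\nabla_r+S$ becomes $\partial_r+S-\kappa'(0)$. The same description holds for the scalar operators of Corollary~\ref{C1.6}.

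\subsection{Two integrals}
\begin{lemma}\label{L5.1}
Let $\Re p,\Re q>0$ and $p+q\notin\mathbb Z$. Then
\begin{align*}
\fp\int_0^\infty s^{q-1}e^{-s}\int_0^se^xx^{p-1}dx\,ds&=\Gamma(p)\Gamma(q)\frac{\sin\pi q}{\sin\pi(p+q)},\\
\fp\int_0^\infty s^{q-1}e^{s}\int_s^\infty e^{-x}x^{p-1}dx\,ds&=\Gamma(p)\Gamma(q)\frac{\sin\pi p}{\sin\pi(p+q)}.
\end{align*}
\end{lemma}

\begin{proof}
Integration by parts shows that both integrands have expansions at infinity in the powers $s^{p+q-2-n}$, locally uniformly in $(p,q)$. Both sides are therefore meromorphic, and we may assume that $\Re(p+q)<1$. The integrals then converge absolutely. With $x=sv$, the first one equals
$$\Gamma(p+q)\int_0^1v^{p-1}(1-v)^{-p-q}dv=\frac{\Gamma(p+q)\Gamma(1-p-q)\Gamma(p)}{\Gamma(1-q)} .$$
The reflection formula gives the stated value. By Fubini's theorem, the second integral is the first with $p$ and $q$ interchanged.
\end{proof}

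\subsection{The proof of Theorem~\ref{T1.5}}
By analytic continuation we may assume that $(a,b)\in\mathcal O$. Put
$$W_\pm:=e^{\mp\mu r}w(r,\pm\mu),\qquad\tilde W_\pm:=e^{\mp\mu r}\tilde w(r,\pm\mu).$$
The recursions defining $w$ and $\tilde w$ say that
$$W_\pm''=(Q+\mu^2)W_\pm,\qquad\tilde W_\pm''=\tilde W_\pm(Q+\mu^2).$$
Hence each Wronskian $\tilde WW'-\tilde W'W$ is independent of $r$.

When the two signs are $+$, the Wronskian is $e^{-2\mu r}\Xi$ for a series $\Xi$ in $r$ and $\mu^{-1}$. Then $\Xi=\Xi'/(2\mu)$, which forces $\Xi=0$. The same holds when both signs are $-$. In particular $\tilde W_\pm'(0)=W_\pm'(0)=-m(\pm\mu)$. Evaluating the other two Wronskians at $r=0$ gives
$$
\begin{pmatrix}-\tilde W_+'&\tilde W_+\\ \tilde W_-'&-\tilde W_-\end{pmatrix}
\begin{pmatrix}W_-&W_+\\ W_-'&W_+'\end{pmatrix}
=\begin{pmatrix}\omega&0\\0&\omega\end{pmatrix}.
$$
The series $\omega=2\mu+O(\mu^{-1})$ is invertible. So is the second matrix: after removing the exponentials and dividing its second row by $\mu$, it becomes $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)+O(\mu^{-1})$. Its left inverse is thus also a right inverse, which yields
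\begin{equation}\label{E5.b}
W_-\omega^{-1}\tilde W_+=W_+\omega^{-1}\tilde W_-,\qquad
W_-'\omega^{-1}\tilde W_+-W_+'\omega^{-1}\tilde W_-=1 .
\end{equation}

Next, $BW_\pm=\BB(\pm\mu)$. Dividing the second component of $\BB(\mu)$ by $\mu$ gives $(B_{0,0},-B_{1,1})+O(\mu^{-1})$, and the leading term is invertible by (A1). So $\RR$ is a well defined power series in $\mu^{-1}$. Set
\begin{equation}\label{E5.c}
u:=W_+\omega^{-1}\int_0^r\tilde W_-\phi+W_-\omega^{-1}\int_r^\infty\tilde W_+\phi
+W_+\RR\omega^{-1}\int_0^\infty\tilde W_+\phi .
\end{equation}
Here we substitute $r=s/\mu$, expand in powers of $\mu^{-1}$, and integrate term by term. Finitely many terms occur at each order, and each of them lies in some $\HH^2_\lambda$.

Equation~\eqref{E5.b} gives $(D+\mu^2)u=\phi$. Moreover
$$Bu=\{\BB(-\mu)+\BB(\mu)\RR\}\,\omega^{-1}\int_0^\infty\tilde W_+\phi=0 .$$
By uniqueness in Equation~\eqref{E2.b}, with $h=\mu^{-1}$ and $\zeta=1$, we have $u=\sum_k\mu^{a-2-k}U_k(\mu r)$. By Equation~\eqref{E2.d}, the termwise finite part of $(u,\rho)$ is therefore
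$$\mu^{a+b-2}\sum_{j\ge0}\Gamma(1+\nu_j)\beta_j\mu^{-1-j}.$$

We compute the same quantity from Equation~\eqref{E5.c}. Since $\int_0^\infty\tilde W_+\phi=\mu^{a-1}\hat\phi(\mu)$ and $\int_0^\infty W_+^t\rho=\mu^{b-1}\hat\rho(\mu)$, the third term gives
$$\mu^{a+b-2}\int_Y\langle\RR\omega^{-1}\hat\phi(\mu),\hat\rho(\mu)\rangle dy .$$
In the first two terms, consider a monomial $r^{i-a}$ in $\tilde w\phi$ and a monomial $r^{l-b}$ in $w^t\rho$. Apply Lemma~\ref{L5.1} with $p=1+i-a$ and $q=1+l-b$. The results are $\Gamma(p)\Gamma(q)\mu^{a+b-2-i-l}$ multiplied, respectively, by
$$-(-1)^i\frac{\sin\pi b}{\sin\pi(a+b)}\qquad\text{and}\qquad-(-1)^l\frac{\sin\pi a}{\sin\pi(a+b)} .$$
In the first term, the sign $(-1)^i$ combines with the signs in $\tilde w(r,-\mu)$ to produce $\hat\phi(-\mu)$. In the second, $(-1)^l$ combines with the signs in $w(r,-\mu)$ to produce $\hat\rho(-\mu)$. This proves Equation~\eqref{E1.c}.

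For Dirichlet conditions $\BB=1$, and for Robin conditions $\BB(\mu)=S-m(\mu)$. These give the stated values of $\RR$.

Finally consider the flow out of $\Omega$. On the outer side, $Q(r)$ is replaced by $Q(-r)$. Hence $w(r,\mu)$ is replaced by $w(-r,-\mu)$, and $m(\mu)$ by $-m(-\mu)$. Listing the inner component first,
$$\BB(\mu)(v_1,v_2)=\big(v_1-v_2,\ -m(\mu)v_1+m(-\mu)v_2\big).$$
Thus $\BB(-\mu)(v,0)=-\BB(\mu)(0,v)$, that is, $\RR(v,0)=(0,v)$. The data have no outer component, so the term containing $\RR$ vanishes.\qed

\subsection{The first coefficients}
The recursion for $w$ gives
\begin{equation}\label{E5.d}
m(\mu)=\mu+\tfrac12Q_0\mu^{-1}+\tfrac14Q_1\mu^{-2}+\tfrac18(2Q_2-Q_0^2)\mu^{-3}+\cdots .
\end{equation}
Modulo terms $r^l\mu^{-k}$ with $k+l\ge4$, both $w$ and $\tilde w$ equal
$$1-\tfrac12Q_0r\mu^{-1}-\tfrac14Q_1(r^2\mu^{-1}+r\mu^{-2}).$$
Let $\epsilon=0$ for the flow out of a domain and $\epsilon=-1$ for Dirichlet conditions. Put
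$$
c(a,b):=\frac{\Gamma(1-a)\Gamma(1-b)}{2\Gamma(\frac{3-a-b}2)}\Big\{\epsilon-\frac{\sin\pi a+\sin\pi b}{\sin\pi(a+b)}\Big\},
\qquad c_{il}:=c(a-i,b-l).
$$
With $[u,v]:=\int_Y\langle u,v\rangle dy$, Equation~\eqref{E1.c} yields
\begin{align*}
\beta_0&=c_{00}[\phi_0,\rho_0],\qquad\beta_1=c_{10}[\phi_1,\rho_0]+c_{01}[\phi_0,\rho_1],\\
\beta_2&=\sum_{i+l=2}c_{il}[\phi_i,\rho_l]-c_{00}[Q_0\phi_0,\rho_0],\\
\beta_3&=\sum_{i+l=3}c_{il}[\phi_i,\rho_l]-c_{10}[Q_0\phi_1,\rho_0]-c_{01}[Q_0\phi_0,\rho_1]\\
&\qquad-\frac{(3-a)c_{10}+(3-b)c_{01}}{2(4-a-b)}[Q_1\phi_0,\rho_0].
\end{align*}
For $\epsilon=0$, the duplication formula identifies $c(a,b)$ with the constant of \cite[Theorem~1.1]{BG14}. For $\epsilon=-1$, Equation~\eqref{E5.a} turns $\beta_0,\beta_1,\beta_2$ into the Dirichlet coefficients listed in \cite{BGK}.

\subsection{The proof of Corollary~\ref{C1.6}}
A self-adjoint extension lies between the minimal and the maximal operator, so (A2) holds on the cut manifold. Condition (A1) holds because $\Omega$ is non-characteristic. Apply Theorem~\ref{T1.1} at $(a,b)=(0,0)$ with $\Phi=\Psi=1_\Omega$.

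All the $\res_n$ vanish. Since $D^t1=0$, we have $I_n(a,0)=0$ for $n\ge1$, while $I_0(0,0)=\int_\Omega dx$. For $b=0$, the right side of Equation~\eqref{E1.c} is
$$-\int_Y\langle\omega^{-1}\hat\phi(\mu),\hat\rho(-\mu)\rangle dy,$$
which is holomorphic at $a=0$.

At $a=b=0$ both data are represented by $\kappa$. Equation~\eqref{E5.a} shows that $Q^t=Q$ and $Q\kappa=\kappa''$. Hence $\mu^2\tilde W_+\kappa=(\tilde W_+'\kappa-\tilde W_+\kappa')'$, and the same holds with $W_+^t$ in place of $\tilde W_+$. Integrating term by term gives
$$\hat\phi(\mu)=\mu^{-1}(m(\mu)+\kappa_1)1,\qquad\hat\rho(\mu)=\mu^{-1}(m(\mu)^t+\kappa_1)1 .$$
Since $m(\pm\mu)+\kappa_1=\eta\pm\frac12\omega$, we obtain
\begin{align*}
\sum_{j\ge0}\Gamma\Big(\frac{3+j}2\Big)\beta_j\mu^{1-j}
&=\int_Y(\eta-\tfrac12\omega)\,\omega^{-1}(\eta+\tfrac12\omega)1\,dy\\
&=\int_Y(\eta\omega^{-1}\eta-\tfrac14\omega)1\,dy .
\end{align*}
The series $\eta$ is even in $\mu$ and $\omega$ is odd, so the right side is odd. Therefore $\beta_j=0$ for odd $j$, and $\alpha_k:=\beta_{2k}$ satisfies Equation~\eqref{E1.d}.\qed

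\smallskip
Equations~\eqref{E1.d} and~\eqref{E5.d} give
\begin{gather*}
\alpha_0=-\frac1{\sqrt\pi}\int_Ydy,\qquad
\alpha_1=\frac1{3\sqrt\pi}\int_Y(2\kappa_1^2-Q_0)1\,dy,\\
\alpha_2=\frac1{30\sqrt\pi}\int_Y\big(Q_0^2-2Q_2+4\kappa_1Q_1-4\kappa_1Q_0\kappa_1\big)1\,dy .
\end{gather*}
Since $Q_01=\kappa''(0)$ and $Dr=-2\kappa'/\kappa$, the first two agree with \cite[Theorem~1.1]{ARR}. The coefficient $\alpha_2$ is the first one beyond that theorem.

\end{document}
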